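\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\OP}{\Omega_{\Phi}}
\newcommand{\OS}{\Omega_{\Psi}}
\newcommand{\BL}{\mathcal{BL}}
\newcommand{\PBL}{\mathcal{PBL}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[Invariance of the branch locus]{A short proof of the topological invariance of the branch locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The branch locus of a self-similar substitution tiling space records the pairs of tilings that are asymptotic in a hemisphere of directions. Barge and Olimb showed that it is a topological invariant, provided two distinct tilings are asymptotic in a neighborhood of a closed hemisphere. We give a short proof that needs no such pair and does not invoke the rigidity theorems of Kwapisz. It shows directly that homeomorphic self-similar tiling spaces admit a homeomorphism that is linear along orbits and conjugates powers of the two substitutions.
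\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A substitution tiling space $\OP$ carries two kinds of dynamics: translation by $\R^d$, and the homeomorphism induced by the substitution $\Phi$. It is natural to ask how much of either is determined by the topology of $\OP$. In dimension one the answer is known. Barge and Swanson (\cite{BS}) showed that if $\OP$ and $\OS$ are homeomorphic, then a power of $\Phi$ is conjugate to a power of $\Psi$. The finitely many asymptotic orbits give invariants that are effective in telling such spaces apart (see \cite{BD}, and \cite{G} for recent computations).

For higher dimensions, Barge and Olimb (\cite{BO}) introduced the {\em branch locus}, a subspace of $\OP$ built from the pairs of tilings that are stably equivalent over a half-space. Their main theorem (\cite[Theorem 1]{BO}) says that the branch locus and its periodic version are topological invariants of a self-similar tiling space. It assumes that two distinct tilings are uniformly asymptotic in a set of directions whose interior contains a closed hemisphere. In the plane they reach the same conclusion under other hypotheses, for instance that the expansion is a Pisot number (\cite[Theorem 5]{BO}).

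Their proof of the main theorem, the only one we know of, has three parts. A rigidity theorem of Kwapisz replaces the given homeomorphism by one that is linear along orbits. An analysis of asymptotic pairs, occupying nine lemmas and two propositions, shows that a translate of this map sends some $\Phi$-periodic tiling to a $\Psi$-periodic tiling. A second result of Kwapisz, which requires such a base point, then gives a conjugacy between powers of $\Phi$ and $\Psi$. (The two results are Theorem 1.1 and Corollary 1.5 of \cite{K}, as quoted in \cite{BO}.) The asymptotic hypothesis serves only to produce the base point.

In this article we construct the conjugacy first, without a base point, and deduce linearity from it. Given a homeomorphism $f$, the maps $\Psi^{-m}f\Phi^n$, with $m$ chosen to balance the two expansions, are equicontinuous. Two of them are therefore uniformly close, and so differ by a bounded displacement along orbits. A geometric series removes the displacement and leaves a conjugacy, which self-similarity forces to be linear (Theorem \ref{rigidity}). Invariance of the branch locus follows in every dimension, with no asymptotic or Pisot hypothesis (Theorem \ref{invariance}). This contains Theorems 1 and 5 of \cite{BO}. Beyond the standard facts of Section \ref{sec:background}, which \cite{BO} also takes as given, we use only the theorems of Arzel\`a--Ascoli and Rademacher. The description of planar branch loci as inverse limits (\cite[Theorem 4]{BO}) is a separate result and is not treated here.

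The ingredients have earlier sources. We credit to Kwapisz (\cite{K}) the idea of rescaling a homeomorphism by high powers of the two substitutions and appealing to equicontinuity. For factor maps of substitution subshifts, rescaling followed by the pigeonhole principle appears in the work of Host and Parreau (\cite{HP}) and of Salo and T\"orm\"a (\cite{ST}); see also \cite{DL} and \cite{C}. Lemmas \ref{desubstitute} and \ref{follow} are forms of the familiar recognizability and local product structure, and estimates like those of Lemma \ref{cocycle} are in Julien's paper \cite{J}. The geometric series is the classical device for conjugating expanding maps (\cite{Sh}). Magnifying a Lipschitz map at a point of differentiability to prove it linear is an argument of Thurston (\cite{T}; see \cite{So2} and \cite{KS}). Our contribution is to combine these in an order that makes the base point, and with it the analysis of asymptotic pairs, unnecessary.

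Section \ref{sec:background} fixes the setting. Section \ref{sec:definitions} defines the branch locus and proves three lemmas. The theorems are stated in Section \ref{sec:statements} and proved in Section \ref{sec:proofs}.

\section{Background}\label{sec:background}

A {\em tile} is a nonempty compact subset of $\R^d$ that is the closure of its interior, together with a mark from a finite set. Tiles need not be connected or polyhedral. A {\em patch} is a set of tiles with disjoint interiors, and a {\em tiling} is a patch that covers $\R^d$. Two tilings {\em agree on} $X\subset\R^d$ if the tiles meeting $X$ are the same in both. We write $B_r$ for the closed ball of radius $r$ about the origin, which is empty when $r<0$.

A {\em self-similar substitution} $\Phi$ with {\em expansion} $\lambda>1$ assigns to each of finitely many translationally inequivalent {\em prototiles} $\rho$ a patch of translates of prototiles with union $\lambda\rho$. It extends to translates by $\Phi(\rho-x):=\Phi(\rho)-\lambda x$, and to patches tile by tile. The {\em tiling space} $\OP$ consists of the tilings each of whose finite patches occurs, up to translation, in some $\Phi^n(\rho)$. Thus $\Phi(T-x)=\Phi(T)-\lambda x$, and if $T$ and $T'$ agree on $X$, then $\Phi(T)$ and $\Phi(T')$ agree on $\lambda X$.

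Throughout, $\Phi$ and $\Psi$ are self-similar substitutions in $\R^d$ with expansions $\lambda$ and $\mu$. Each is assumed to be {\em primitive} (every prototile occurs in all high iterates of every prototile). Each tiling space is assumed to be {\em non-periodic} ($T-x=T$ only for $x=0$) and to have {\em finite local complexity}, or FLC (for each $r$, finitely many patches of diameter at most $r$ occur, up to translation).

The usual tiling metric (\cite{AP}) has the following properties.
\begin{itemize}
\item[(M1)] $\dist(T,T-x)\le|x|$.
\item[(M2)] For each $\epsilon>0$ there is $r>0$ such that tilings agreeing on $B_r$ are at distance less than $\epsilon$.
\item[(M3)] For each $\epsilon,r>0$ there is $\delta>0$ such that if $\dist(T,T')<\delta$, then $T+u$ agrees with $T'$ on $B_r$ for some $u\in B_\epsilon$.
\end{itemize}
We use two standard facts (\cite{AP}, \cite{So1}).
\begin{itemize}
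\item[(F1)] $\OP$ is compact, the translation action is continuous, and every orbit is dense.
\item[(F2)] $\Phi:\OP\to\OP$ is a homeomorphism.
\end{itemize}
Primitivity enters only through these facts. It is not repeated in the statement of \cite[Theorem 1]{BO}, but it is the hypothesis under which \cite[Section 2]{BO} records (F1) and (F2), and the proof there depends on them.

Finally, fix $\eta\in(0,1]$ such that every prototile of $\Phi$ or $\Psi$ contains a ball of radius $\eta$. Distinct tiles of a tiling have disjoint interiors, so
\begin{equation}\label{overlap}
\text{if $\tau$ and $\tau+x$ are tiles of one tiling and $|x|\le\eta$, then $x=0$.}
\end{equation}

\section{Definitions and preliminary results}\label{sec:definitions}

The following definitions are those of \cite{BO}. Tilings $T,T'\in\OP$ are {\em stably equivalent}, written $T\sim_sT'$, if $\dist(\Phi^n(T),\Phi^n(T'))\to0$ as $n\to\infty$. The pair $(T,T')$ is a {\em branch pair} if $T\nsim_sT'$, while $T-x\sim_sT'-x$ for all $x$ in some open half-space $H=\{x:\langle x,u\rangle>0\}$, $u\neq0$. A branch pair is {\em periodic} if $T$ is $\Phi$-periodic. Its {\em asymptotic sector} $S(T,T')$ is the component of
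$$\{v\in\Sph: T-tv\sim_sT'-tv\text{ for all }t>0\}$$
that contains $H\cap\Sph$. (If different choices of $H$ give different sectors, all are used.) Let $\tilde\partial S(T,T')$ be the set of $v\in\partial S(T,T')$ such that $T-tv\nsim_sT'-tv$ for arbitrarily large $t$. The {\em branch locus} is
$$\BL(\Phi):=\bigcup_{(T,T')} cl\,\{T-tv: t\ge0,\ v\in\tilde\partial S(T,T')\},$$
the union being over all branch pairs. The union over periodic branch pairs is the {\em periodic branch locus} $\PBL(\Phi)$. In the examples of \cite{BO}, the tiling $T$ is counted in the locus even when $\tilde\partial S(T,T')$ is empty. Our proof applies with either convention.

When $d=2$, the {\em type} of a branch pair is {\em isolated}, {\em corner} or {\em line} according as its sector is the whole circle, a proper arc with a closed semicircle in its interior, or an open semicircle.

These notions will not be needed again until the last proof. Our first lemma says that undoing the substitution shrinks a ball of agreement by the expected factor, up to a bounded loss.

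\begin{lemma}\label{desubstitute}
There is $c>0$ such that if $T,T'\in\OP$ agree on $B_r$, then $\Phi^{-m}(T)$ and $\Phi^{-m}(T')$ agree on $B_{\lambda^{-m}r-c}$ for all $m\ge0$.
\end{lemma}
\begin{proof}
By (M2), (M3) and uniform continuity of $\Phi^{-1}$, there is $c_0>0$ such that if $T$ and $T'$ agree on $B_{c_0}$, then $\Phi^{-1}(T)+u$ agrees with $\Phi^{-1}(T')$ on $\{0\}$ for some $u\in B_{\eta/\lambda}$. In that case both $T+\lambda u$ and $T$ agree with $T'$ on $\{0\}$, so $u=0$ by \eqref{overlap}. Applying this to translates, we see that if two tilings agree on $B_r$, then their preimages agree on $B_{(r-c_0)/\lambda}$. Iteration gives the lemma with $c:=c_0\sum_{j\ge1}\lambda^{-j}$.
\end{proof}

The second lemma says that a connected family of tilings that stays close to an orbit lies in a single orbit.

\begin{lemma}\label{follow}
There is $\delta>0$ with the following property. Let $S\in\OP$, let $Y\subset\R^d$ be nonempty and connected, and let $a:Y\to\R^d$ and $\gamma:Y\to\OP$ be continuous maps with $\dist(\gamma(y),S-a(y))<\delta$ for all $y$. Then there are a tiling $S'$ agreeing with $S$ on $a(Y)$ and a continuous $u:Y\to B_1$ such that
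$$\gamma(y)=S'-a(y)-u(y)\quad\text{for all }y\in Y.$$
\end{lemma}
\begin{proof}
By (M3) we can choose $\delta$ so that for each $y$ there is $u(y)\in B_{\eta/3}$ for which $\gamma(y)+u(y)$ agrees with $S-a(y)$ on $B_1$. Then $S_y:=\gamma(y)+a(y)+u(y)$ agrees with $S$ on $a(y)+B_1$. It suffices to show that $u$ is continuous and that $S_y$ does not depend on $y$.

Fix $z\in Y$, a tile $\tau\in S$ containing $a(z)$, and numbers $r>|a(z)|$ and $0<\epsilon\le\eta/3$. For all $y$ near $z$ we have $|a(y)-a(z)|\le 1$, so $\tau\in S_y$. Also, $\gamma(y)+a(y)+u(z)\to S_z$ as $y\to z$. By (M3), for $y$ near $z$ there is $e\in B_\epsilon$ such that
$$S_y+x\text{ agrees with }S_z\text{ on }B_r,\quad\text{where }x:=u(z)-u(y)+e.$$
The tiling $S_y+x$ then contains both $\tau$ and $\tau+x$, so $x=0$ by \eqref{overlap}. Thus, for $y$ near $z$, we have $|u(y)-u(z)|\le\epsilon$ and $S_y$ agrees with $S_z$ on $B_r$.

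It follows that $u$ is continuous and that, for every $r$, the set of tiles of $S_y$ meeting $B_r$ is a locally constant function of $y$. Since $Y$ is connected, $S_y$ is constant.
\end{proof}

From now on, $c$ and $\delta$ denote the constants that these two lemmas give for $\OS$. The third lemma bounds the distortion of a homeomorphism, along orbits and across them.

\begin{lemma}\label{cocycle}
Let $f:\OP\to\OS$ be a homeomorphism. There is a unique function $\alpha_f:\OP\times\R^d\to\R^d$ with $f(T-x)=f(T)-\alpha_f(T,x)$. It is continuous in $x$ and satisfies
\begin{equation}\label{add}
\alpha_f(T,x+y)=\alpha_f(T,x)+\alpha_f(T-x,y).
\end{equation}
Moreover, there is $K\ge1$ such that, for all $T,T'\in\OP$, $x\in\R^d$ and $r\ge0$:
\begin{itemize}
\item[(a)] $|\alpha_f(T,x)|\le K(|x|+1)$;
\item[(b)] $\alpha_f(T,B_r)\supset B_{r/K-1}$;
\item[(c)] if $T$ and $T'$ agree on $B_r$, then $f(T)+u$ agrees with $f(T')$ on $B_{r/K-K}$ for some $u\in B_1$.
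\end{itemize}
\end{lemma}
\begin{proof}
By (M1) and uniform continuity, there is $s>0$ such that $\dist(f(T-x),f(T))<\delta$ for all $T$ and all $x\in B_s$. Apply Lemma \ref{follow} with $Y=B_s$, $S=f(T)$, $a=0$ and $\gamma(x)=f(T-x)$. It gives $f(T-x)=f(T)-(u(x)-u(0))$. So on $B_s$ the function $\alpha_f(T,\cdot)$ exists, is continuous, and has norm at most $2$. Every $x$ is a sum of at most $|x|/s+1$ vectors from $B_s$, so $\alpha_f$ exists everywhere and satisfies (a). Non-periodicity gives uniqueness, hence \eqref{add}, hence continuity at every $x$.

Increase $K$ so that (a) also holds for $f^{-1}$. If $y\in B_{r/K-1}$, then $x:=\alpha_{f^{-1}}(f(T),y)$ lies in $B_r$ and $\alpha_f(T,x)=y$. This proves (b).

By (M2) and uniform continuity, there is $r_0>0$ such that tilings agreeing on $B_{r_0}$ have images at distance less than $\delta$. Increase $K$ so that $K\ge r_0+1$. Then (c) is vacuous for $r<r_0$. For $r\ge r_0$ and $x\in Y:=B_{r-r_0}$, the tilings $T-x$ and $T'-x$ agree on $B_{r_0}$. So Lemma \ref{follow} applies with $S=f(T')$, $a=\alpha_f(T',\cdot)$ and $\gamma(x)=f(T-x)$. The tiling $S'=f(T)+u(0)$ agrees with $f(T')$ on $a(Y)$, and by (b) this set contains $B_{(r-r_0)/K-1}\supset B_{r/K-K}$.
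\end{proof}

\section{Homeomorphic tiling spaces}\label{sec:statements}

\begin{theorem}\label{rigidity}
Let $\OP$ and $\OS$ be homeomorphic $d$-dimensional, primitive, non-periodic, FLC, self-similar substitution tiling spaces. Then there are a homeomorphism $h:\OP\to\OS$, integers $p,q\ge1$, and a linear isomorphism $L$ of $\R^d$ such that
$$h\circ\Phi^p=\Psi^q\circ h\qquad\text{and}\qquad h(T-x)=h(T)-Lx$$
for all $T\in\OP$ and $x\in\R^d$.
\end{theorem}

\begin{theorem}\label{invariance}
Under the same hypotheses, there is a homeomorphism $h:\OP\to\OS$ with
$$h(\BL(\Phi))=\BL(\Psi)\qquad\text{and}\qquad h(\PBL(\Phi))=\PBL(\Psi).$$
It induces a bijection of branch pairs, which preserves type when $d=2$.
\end{theorem}

\smallskip
\noindent\textbf{Example: Products.}
\smallskip

Let $\Phi$ be the product of $d\ge3$ copies of the Fibonacci substitution, so that $\OP$ consists of the products $T_1\times\cdots\times T_d$ of Fibonacci tilings. If two such tilings differ in the $i$-th factor, then they are not asymptotic in any direction $v$ with $v_i=0$, since translation along $v$ does not move that factor. Every closed hemisphere contains such a $v$. So neither invariance theorem of \cite{BO} applies to $\OP$, while Theorem \ref{invariance} does.

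\section{Proofs of the main theorems}\label{sec:proofs}

We first show that every homeomorphism conjugates powers of the substitutions up to a bounded error.

\begin{proposition}\label{almost}
Let $f:\OP\to\OS$ be a homeomorphism. There are integers $p,q\ge1$ and a bounded function $w:\OP\to\R^d$ such that
$$\Psi^{-q}f\Phi^p(T)=f(T)-w(T)\quad\text{for all }T\in\OP.$$
\end{proposition}
\begin{proof}
For $n\ge0$, let $m=m(n)$ be the integer with $\mu^m\le\lambda^n<\mu^{m+1}$, and let $f_n:=\Psi^{-m}f\Phi^n$. We claim that the homeomorphisms $f_n$ are equicontinuous.

Let $K$ be as in Lemma \ref{cocycle}. We have $f_n(T-x)=f_n(T)-\mu^{-m}\alpha_f(\Phi^n(T),\lambda^nx)$, so (M1) and Lemma \ref{cocycle}(a) give
\begin{equation}\label{along}
\dist(f_n(T),f_n(T-x))\le K\mu|x|+K\mu^{-m}.
\end{equation}
Suppose that $T-x$ agrees with $T'$ on $B_r$. Their images under $\Phi^n$ agree on $B_{\lambda^nr}\supset B_{\mu^mr}$. By Lemma \ref{cocycle}(c), there is $u\in B_1$ such that $f\Phi^n(T-x)+u$ agrees with $f\Phi^n(T')$ on $B_{\mu^mr/K-K}$. By Lemma \ref{desubstitute},
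\begin{equation}\label{across}
f_n(T-x)+\mu^{-m}u\ \text{ agrees with }\ f_n(T')\ \text{ on }B_{r/K-K-c}.
\end{equation}
Given $\epsilon>0$, use (M2) to fix $r$ such that tilings agreeing on $B_{r/K-K-c}$ are at distance less than $\epsilon$. By (M3), whenever $\dist(T,T')$ is small enough, there is $x$ with $K\mu|x|\le\epsilon$ such that $T-x$ agrees with $T'$ on $B_r$. Then \eqref{along} and \eqref{across} give
$$\dist(f_n(T),f_n(T'))\le2\epsilon+(K+1)\mu^{-m(n)}\quad\text{for all }n.$$
The right side is less than $3\epsilon$ for all but finitely many $n$, and each of the remaining $f_n$ is uniformly continuous. This proves the claim.

By the Arzel\`a--Ascoli theorem, a subsequence of $(f_n)$ converges uniformly. So there are $n<n'$, with $m(n)<m(n')$, such that $\dist(f_{n'}(T),f_n(T))<\delta$ for all $T$. Fix $T$ and apply Lemma \ref{follow} with
$$Y=\R^d,\qquad S=f_n(T),\qquad a=\alpha_{f_n}(T,\cdot),\qquad\gamma(x)=f_{n'}(T-x).$$
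Lemma \ref{cocycle}(b), applied to $f_n$, shows that $a(Y)=\R^d$, so $S'=S$. Taking $x=0$, we find that $f_{n'}(T)$ is a translate of $f_n(T)$ by a vector of length at most $1$. Now replace $T$ by $\Phi^{-n}(T)$ and apply $\Psi^{m(n)}$. This gives the proposition with $p=n'-n$, $q=m(n')-m(n)$ and $|w|\le\mu^{m(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $f$, $p$, $q$ and $w$ be as in Proposition \ref{almost}, and let $g_k:=\Psi^{-kq}f\Phi^{kp}$ for $k\ge0$. Then
$$g_{k+1}(T)=\Psi^{-kq}g_1\Phi^{kp}(T)=g_k(T)-\mu^{-kq}w(\Phi^{kp}(T)).$$
By (M1), the $g_k$ converge uniformly to a continuous map $h$. Since $g_k\Phi^p=\Psi^qg_{k+1}$, we have $h\Phi^p=\Psi^qh$.

The same reasoning applies to the inverses. Indeed, if $S=g_1(T)$, then $f(T)=S+w(T)$, so
$$g_1^{-1}(S)=T=f^{-1}(S)-\alpha_{f^{-1}}(S,-w(T)),$$
and the last term is bounded by Lemma \ref{cocycle}(a). Hence the maps $g_k^{-1}=\Phi^{-kp}f^{-1}\Psi^{kq}$ also converge uniformly to a continuous map. Passing to the limit in $g_k^{-1}g_k=id$ and $g_kg_k^{-1}=id$ shows that this map is inverse to $h$. So $h$ is a homeomorphism.

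It remains to show that $\alpha:=\alpha_h$ is linear. Evaluating $h\Phi^{kp}=\Psi^{kq}h$ at $T-x$ gives
\begin{equation}\label{scale}
\alpha(\Phi^{kp}(T),\lambda^{kp}x)=\mu^{kq}\alpha(T,x).
\end{equation}
With $K$ now the constant of Lemma \ref{cocycle} for $h$, it follows that
$$|\alpha(T,x)|\le K\mu^{-kq}(\lambda^{kp}|x|+1)\quad\text{for all }k\ge0.$$
If $\lambda^p<\mu^q$, then $\alpha=0$, which is impossible because $h$ is injective and $\OP$ is non-periodic. The same argument for $h^{-1}$ excludes $\lambda^p>\mu^q$. So $\lambda^p=\mu^q$, and letting $k\to\infty$ gives $|\alpha(T,x)|\le K|x|$. By \eqref{add}, each $\alpha(T,\cdot)$ is Lipschitz.

Rademacher's theorem (\cite[Section 3.1]{EG}) says that a Lipschitz map $\R^d\to\R^d$ is differentiable almost everywhere. Choose $T$ and a point $x_0$ at which $\alpha(T,\cdot)$ has a derivative $L$, and let $T_k:=\Phi^{kp}(T-x_0)$. By \eqref{add}, $\alpha(T_0,y)=Ly+o(|y|)$ as $y\to0$. So by \eqref{scale},
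$$\alpha(T_k,x)=\lambda^{kp}\alpha(T_0,\lambda^{-kp}x)\to Lx\quad\text{for every }x\in\R^d.$$
Let $T^*$ be a subsequential limit of the $T_k$. Passing to the limit in $h(T_k-x)=h(T_k)-\alpha(T_k,x)$ gives $h(T^*-x)=h(T^*)-Lx$ for all $x$. As $L$ is linear, the same identity holds with $T^*$ replaced by any of its translates. These are dense, so it holds throughout $\OP$. Finally, if $Lx=0$, then $T^*-x=T^*$ and hence $x=0$. So $L$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
Let $h$, $p$, $q$ and $L$ be as in Theorem \ref{rigidity}. By uniform continuity, replacing a substitution by a positive power does not change stable equivalence, and a conjugacy preserves it. Therefore
$$T-x\sim_sT'-x\iff h(T)-Lx\sim_sh(T')-Lx.$$
Since $L$ permutes the open half-spaces bounded by hyperplanes through the origin, $(T,T')$ is a branch pair if and only if $(h(T),h(T'))$ is. Also, $T$ is $\Phi$-periodic if and only if $h(T)$ is $\Psi$-periodic.

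By the displayed equivalence, the homeomorphism $\hat L:v\mapsto Lv/|Lv|$ of $\Sph$ carries $S(T,T')$ onto $S(h(T),h(T'))$, and $\tilde\partial S(T,T')$ onto $\tilde\partial S(h(T),h(T'))$. It permutes the hemispheres, so type is preserved when $d=2$. Finally, $h$ maps the ray $\{T-tv:t\ge0\}$ onto the ray $\{h(T)-t\hat L(v):t\ge0\}$, and it commutes with unions and closures. Hence $h(\BL(\Phi))=\BL(\Psi)$ and $h(\PBL(\Phi))=\PBL(\Psi)$.
\end{proof}

\end{document}
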